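\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\lleg}[2]{\bigl[\tfrac{#1}{#2}\bigr]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
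\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Rational newforms and the Fermat equation]{On rational newforms and the Fermat equation over almost all quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quadratic field $F$, the Eichler--Shimura conjecture attaches an abelian variety to each rational newform of weight two over $F$. No general construction is known when $F$ is imaginary. We fix a finite set of primes $S$ and let $F$ vary. First, we show that for $100\%$ of real and imaginary $F$, a semisimple two-dimensional $2$-adic representation which is unramified outside $S$, is trivial modulo $2$, and has cyclotomic determinant and Frobenius traces in prescribed finite sets, comes from $\Q$ up to a quadratic twist. Next, we deduce the Eichler--Shimura conjecture over $100\%$ of quadratic fields for newforms unramified outside $S$ with $a_\fq\equiv N\fq+1\pmod 4$. Finally, assuming only Serre's modularity conjecture, we prove the asymptotic Fermat's Last Theorem for $100\%$ of imaginary quadratic fields. The method of \c{S}eng\"un and Siksek reaches density $5/6$ and assumes both conjectures.
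\end{abstract}

\maketitle

\section{Introduction and Main results}

Let $F=\Q(\sqrt d)$ be a quadratic field, with $d$ squarefree. By a \emph{newform} over $F$ we mean a cuspidal automorphic representation $\pi$ of $\GL_2(\mathbb A_F)$ of weight two and trivial central character. It is a Hilbert newform if $d>0$ and a Bianchi newform if $d<0$. We call $\pi$ \emph{rational} if its Hecke eigenvalues $a_\fq(\pi)$ are integers. The Eichler--Shimura conjecture asserts that a rational newform comes from an elliptic curve over $F$ or, if $d<0$, possibly from an abelian surface with quaternionic multiplication; see \cite[Conjecture 4.1]{SS18}. For $d>0$, Shimura curves prove this whenever a finite component of $\pi$ is in the discrete series \cite[Theorem 8]{FS15}. For $d<0$ the locally symmetric spaces are hyperbolic threefolds, and no general construction is known.

This conjecture is one of two obstacles to solving the Fermat equation over imaginary quadratic fields. One says that the \emph{asymptotic Fermat's Last Theorem} holds over $F$ if, for all large primes $p$, every solution of $a^p+b^p+c^p=0$ in $F$ has $abc=0$. Freitas and Siksek \cite{FS15} proved this for $5/6$ of real quadratic fields, and Freitas and Kraus \cite{FK26} have recently reached density one. For imaginary fields the second obstacle is the following case of Serre's modularity conjecture \cite[Conjecture 3.1]{SS18}.

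\begin{conj}\label{conj:serre}
Let $p$ be unramified in $F$. Let $\bar\rho:G_F\to\GL_2(\overline\F_p)$ be irreducible, finite flat above $p$, with cyclotomic determinant and prime-to-$p$ conductor $\mathfrak N$. Then the Frobenius traces of $\bar\rho$ form a system of Hecke eigenvalues in $H^*(Y_0(\mathfrak N),\overline\F_p)$.
\end{conj}

Assuming both conjectures, \c{S}eng\"un and Siksek \cite{SS18} proved the asymptotic Fermat's Last Theorem for negative $d\equiv2,3\pmod4$, and pointed out that their method covers $5/6$ of imaginary quadratic fields. Their criterion does not apply when $2$ is inert. \c{T}urca\c{s} \cite{Tur18} treated $d=-1,-2,-7$ using Conjecture~\ref{conj:serre} alone.

In this paper we prove, for almost all $F$, the case of the Eichler--Shimura conjecture to which Frey curves lead. Here ``almost all'' means that the exceptional $d$ with $|d|\le X$ number $o(X)$.

\begin{thm}[Eichler--Shimura over almost all quadratic fields]\label{thm:ES}
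Let $S$ be a finite set of primes containing $2$. The following holds for almost all quadratic fields $F$, real or imaginary. Let $\pi$ be a rational newform over $F$ such that
\begin{enumerate}
\item for every prime $\fq$ not above $S$, $\pi_\fq$ is unramified up to a quadratic twist;
\item $a_\fq(\pi)\equiv N\fq+1\pmod 4$ for all but finitely many $\fq$.
\end{enumerate}
Then $\pi$ has the same $L$-function as an elliptic curve over $F$. This curve is a quadratic twist over $F$ of an elliptic curve over $\Q$ with full rational $2$-torsion and good reduction outside $S$.
\end{thm}

\begin{thm}[Asymptotic Fermat over almost all imaginary quadratic fields]\label{thm:FLT}
For almost all imaginary quadratic fields $F$, Conjecture~\ref{conj:serre} for $F$ implies the asymptotic Fermat's Last Theorem over $F$.
\end{thm}

\begin{remark}
Theorem~\ref{thm:ES} is unconditional, but Theorem~\ref{thm:FLT} still rests on Conjecture~\ref{conj:serre}. We apply that conjecture only to Frey curves. The modularity of elliptic curves over imaginary quadratic fields has been announced in \cite{OAI26}; granting this, what we assume is level lowering. We obtain no rate of decay for the proportion of exceptional fields.
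\end{remark}

Both theorems come from the following statement about Galois representations.

\begin{thm}\label{thm:rigid}
Let $S$ be a finite set of primes containing $2$, and fix a finite set $\Omega_\ell\subset\Z_2$ for every prime $\ell$. The following holds for almost all quadratic fields $F$. Let $\rho:G_F\to\GL_2(\Z_2)$ be trivial modulo $2$, unramified outside $S$ and of cyclotomic determinant. Suppose that $\tr\rho(\mathrm{Frob}_{\mathfrak l})\in\Omega_\ell$ whenever $\mathfrak l$ lies above a split prime $\ell\notin S$. Then a quadratic twist of $(\rho\otimes\Q_2)^{\mathrm{ss}}$ extends to a representation of $G_\Q$ which has the same image and is unramified outside $S$.
\end{thm}

The idea of eliminating a newform through its $2$-adic representation is found in \cite{FK26}. There $F$ is real and $2$ is inert, and a contradiction is reached by working modulo $8$ and modulo $3$. Our representations may be reducible, or agree with a representation of $G_\Q$, modulo a high power of $2$, and we have to work modulo all powers of $2$. The proof has three parts.
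\begin{itemize}
\item (Proposition~\ref{prop:structure}) The leading $2$-adic digit of the difference between $\rho$ and its Galois conjugate lies in the kernel of a R\'edei matrix. We control such kernels by the theorem of Fouvry and Kl\"uners \cite{FK07} and a random matrix argument in the tradition of Gerth \cite{Ger84}.
\item (Proposition~\ref{prop:deep}) If $\tr\rho$ is very close to a trace coming from $\Q$, then it equals one. This uses Livn\'e's form \cite{Liv87} of the Faltings--Serre method.
\item (Proposition~\ref{prop:shallow}) Otherwise the mean number of candidates for $\rho$ modulo $2^k$ decays geometrically with $k$.
\end{itemize}
The last part is a non-abelian form of Smith's method \cite{Smi17}, and the use of cubes of primes and of their governing fields is his. We replace his reflection principles by a direct study of Frobenius elements as words in inertia generators. The analogy between Smith's method and Gowers norms, which we use literally, is discussed in \cite{Ell26}.

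Sections~\ref{sec:redei} and~\ref{sec:milnor} contain the analytic input. We prove Theorem~\ref{thm:rigid} in Section~\ref{sec:rep}, and the other two theorems in Section~\ref{sec:app}.

\section{R\'edei characters of quadratic fields}\label{sec:redei}

\subsection{Notations}
The set $S\ni2$ is fixed, and implied constants may depend on it. Subgroups of profinite groups are closed and homomorphisms are continuous. Ramification at infinity is always allowed.

(1) Let $Q$ be the set of prime factors of $d$ outside $S$; we assume $Q\neq\emptyset$. We write $\lleg ap$ and $[a,b]_p$ for the Legendre and Hilbert symbols with values in $\F_2$. Let $\chi_a$ be the $\F_2$-valued character of $\Q(\sqrt a)$, let $\epsilon=\chi_{-1}$, and let $\cyc$ be the $2$-adic cyclotomic character. Put $E_S=\Q(\sqrt{-1},\sqrt s:s\in S)$. The \emph{type} of a prime $p\notin S$ is its Frobenius element in $\Gal(E_S/\Q)$.

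(2) Let $\cG$ be the maximal pro-$2$ quotient of $G_\Q$. For odd $p$, choose in one decomposition group a generator $x_p$ of inertia and a Frobenius element $y_p$ fixing $\sqrt p$. Let $x_\infty$ be a complex conjugation, and let $x_2$ be an inertia element at $2$ which fixes $\sqrt{-1}$ and moves $\sqrt2$. The $x_v$ are dual to the characters $\epsilon,\chi_2,\chi_3,\chi_5,\dots$, so they generate $\cG$. Let $\cF$ be the free pro-$2$ group on them, and choose words $Y_p\in\cF$ representing the $y_p$. Then $\cG$ is defined by the relations
\begin{equation}\label{eq:koch}
x_\infty^2=1,\qquad Y_px_pY_p^{-1}=x_p^{\,p}\quad(p\text{ odd}).
\end{equation}
See \cite[Chapter 11]{Koc02}. No relation at $2$ is needed, because a Brauer class of $\Q$ which is trivial at all other places is trivial.

(3) Let $\cG_d$ be the quotient of $\cG$ by the $x_p$ for primes $p\notin S\cup Q$ and by the $x_q^2$ for $q\in Q$. Its subgroup $\cH_d=\ker\chi_d$ is the Galois group of the maximal pro-$2$ extension of $F$ unramified outside $S$. Let $\cG_S$ be the further quotient of $\cG_d$ by all $x_q$, $q\in Q$. The map $\cH_d\to\cG_S$ is onto. Let $q_0=\max Q$ and $\sigma=x_{q_0}$, so that $\cG_d=\cH_d\rtimes\langle\sigma\rangle$.

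(4) For $q\in Q$, let $z_q$ be whichever of $y_q$ and $y_qx_q$ lies in $\cH_d$, and let $Z_q$ be the corresponding word. In $\cG_d$ the elements $x_q$ and $z_q$ commute, and local class field theory gives
\begin{equation}\label{eq:zq}
\chi_a(z_q)=[a,-d]_q .
\end{equation}

\subsection{R\'edei characters}

\begin{lem}\label{lem:genus}
Suppose that every type occurs in $Q$.
\begin{enumerate}
\item Every homomorphism $\cH_d\to\F_2$ extends uniquely to $\cG_d$ with $\sigma\mapsto0$.
\item No homomorphism $\cH_d\to\Z/4\Z$ reduces to $\epsilon$ modulo $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi:\cH_d\to\Z/4\Z$ reduce to $0$ or to $\epsilon$, and put $\psi'(\gamma)=\psi(\sigma\gamma\sigma)-\psi(\gamma)$. This character has values in $2\Z/4\Z$ and is invariant under $\sigma$, so it extends to $\cG_d$ with $\psi'(\sigma)=0$. Since $\sigma$ inverts $x_q\sigma$ and $\epsilon(x_q\sigma)=0$, we have $\psi'(x_q)=0$ for $q\in Q$. Hence $\psi'$ factors through $\Gal(E_S/\Q)$. Since $x_q$ commutes with $z_q$, we also have $\psi'(z_q)=0$ for $q\in Q$. Thus $\psi'=0$, and $\psi$ extends to $\cG_d$ with $\psi(\sigma)=0$. This proves (1). In the second case the extension would reduce to $\epsilon$, which is impossible as $x_\infty^2=1$ and $\epsilon(x_\infty)=1$.
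\end{proof}

\begin{defn}
Let $W$ be an $\F_2$-vector space of dimension at most $3$. A homomorphism $B$ from $\cG_d$ to the additive group $\End(W)$ is \emph{triangular} if, in some basis, its values are triangular and each diagonal entry is the character $0$ or $\epsilon$. A homomorphism $\psi:\cG_d\to W$ with $\psi(\sigma)=0$ is a \emph{R\'edei character} if
\begin{equation}\label{eq:redei}
\psi(z_q)=B(z_q)\,\psi(x_q)\qquad\text{for all }q\in Q,
\end{equation}
for some triangular $B$ which factors through $\Gal(E_S/\Q)$.
\end{defn}

We call $\psi_q=\psi(x_q)$ the \emph{colour} of $q\in Q$. Let $d_u$ be the product of the primes of colour $u$, and put $E_\psi=E_S(\sqrt{d_u}:u\in W)$. This field contains $F$.

For $i\in\{0,1\}$, consider the system $\psi(z_q)=i\,\epsilon(z_q)\psi(x_q)$, $q\in Q$, in the unknown $\psi\in\Hom(\cG_d,\F_2)$. Let $\beta(d)$ be the larger of the two numbers of solutions.

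\begin{lem}\label{lem:tight}
We have $\sum_{|d|\le X}\beta(d)\ll X$. Up to isomorphisms of $W$, there are $O(\beta(d)^3)$ R\'edei characters.
\end{lem}

\begin{proof}
By \eqref{eq:zq}, for $\psi=\chi_a$ the two systems read $[a,-d]_q=0$ and $[a,d]_q=0$. Up to $O(1)$ rows and columns, their matrices are the classical R\'edei matrices of $\Q(\sqrt{-d})$ and $\Q(\sqrt d)$. So their coranks are $O(1)$ plus the $4$-ranks of the two narrow class groups. The mean value of $2^{\mathrm{rk}_4}$ is bounded by \cite[Theorem 1]{FK07}. For the second claim, there are $O(1)$ choices of $B$, and \eqref{eq:redei} can be solved one coordinate at a time.
\end{proof}

\subsection{Typical fields}
Fix an integer $L$ and let $X\to\infty$. Put $T=\log\log X$ and $P=\exp\exp(T^{1/2})$. Cut $(P,\infty)$ into consecutive intervals $(w,(1+T^{-2})w]$. An interval, and each prime in it, is \emph{medium} if $w\le\exp\exp(T^{2/3})$ and \emph{large} if $w\ge\exp\exp(T^{3/4})$. A \emph{box} is a set
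\[
\{d_0q_1\cdots q_t: q_i\in X_i\},
\]
where $d_0$ is a squarefree integer of either sign with no prime factor above $P$, each $X_i$ consists of all primes of one type in one interval, and these intervals are strictly increasing.

Put $R=\exp\exp(2T^{1/2})$. By the Landau--Page theorem, for a suitable absolute $c_0>0$, at most one primitive real character of conductor at most $R$ has a zero in $(1-c_0/\log R,1)$. If it exists, its conductor tends to infinity with $X$. Put $c=2^{-|S|-2}$. A box is \emph{good} if
\begin{itemize}
\item it lies in $[-X,X]$, we have $t\le2T$, the integer $d_0$ has at most $2T^{1/2}$ prime factors, and at most $2T^{3/4}$ of the $X_i$ are not large;
\item every type occurs for at least $cT^{2/3}$ medium $X_i$ and at least $cT$ large $X_i$;
\item the exceptional character, if any, is ramified at a prime $p>L$ with $p\notin S$ and $p\nmid d_0$.
\end{itemize}
Good boxes are disjoint and contain all but $o(X)$ of the squarefree $|d|\le X$. Indeed, only $o(X)$ integers have two prime factors in one interval, and the counts of prime factors follow from the Tur\'an--Kubilius inequality. Within a box with $t\le2T$, the size of $d$ varies by a factor $1+O(1/T)$. The last condition removes only multiples of an integer which tends to infinity.

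A prime $\ell\le L$ outside $S\cup Q$ is called \emph{auxiliary}. The \emph{pattern} of an element of a box is the list of the bits $\lleg{q_i}{q_j}$ for $i<j$, and $\lleg p{q_i}$ for the primes $p\notin S$ which divide $d_0$ or are auxiliary. We identify the sets $Q$ for all $d$ in a box by means of the indices $i$. By quadratic reciprocity, the pattern determines the values of all quadratic characters of $\cG_d$ at the $z_q$, and at the $y_\ell$ with $\ell$ auxiliary.

\begin{lem}\label{lem:bits}
Let $d$ be uniform in a good box. Up to an error $o(1)$ in total variation, the bits $\lleg{q_i}{q_j}$, together with the bits $\lleg p{q_i}$ for large $q_i$, are uniform, mutually independent, and independent of the rest of the pattern.
\end{lem}

\begin{proof}
There are $O(T^2)$ bits. So it suffices to show that a product of the corresponding Legendre symbols has mean $O(e^{-T^3})$ if it involves one of the listed bits. If it involves $\lleg{q_i}{q_j}$, fix the other primes and apply the bilinear estimate \cite[Lemma 4]{HB93}; the mean is $O(e^{4T}P^{-1/32})$. Otherwise the mean factors over $i$. One factor is the mean, over a large $X_i$, of a quadratic character ramified at a prime outside $S$. Its twists by the characters of $\Gal(E_S/\Q)$ are non-principal, non-exceptional and of conductor at most $R$. The prime number theorem for Dirichlet characters gives the bound.
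\end{proof}

\begin{prop}\label{prop:typical}
For every $\eta>0$ there is an integer $b$ with the following property. For every $m$ there is an $L$ such that, for large $X$, all but $\eta X$ of the squarefree $|d|\le X$ lie in a good box and satisfy
\begin{itemize}
\item[(T1)] $\beta(d)\le b$,
\end{itemize}
as well as the following conditions, for every R\'edei character $\psi$ and every $u\in\im\psi$.
\begin{itemize}
\item[(T2)] For every type, $Q$ contains at least $cT^{2/3}/16$ medium primes and at least $cT/16$ large primes of that type and of colour $u$.
\item[(T3)] Every element of $\Gal(E_\psi/\Q)$ is the Frobenius element of at least $m$ auxiliary primes.
\item[(T4)] Let $e$ be a product of distinct primes, each of which is auxiliary or is a non-large element of $Q$, and at least one of which is auxiliary. Then $\lleg eq=1$ for some large $q\in Q$ of trivial type and of colour $u$.
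\end{itemize}
\end{prop}

We call such $d$ \emph{typical}. This depends only on the box and the pattern.

\begin{proof}
By Lemma~\ref{lem:tight} we can choose $b$ so that (T1) fails for at most $\eta X/4$ integers. For large $L$, at most $\eta X/4$ integers have more than $\log L$ prime factors up to $L$; we discard their boxes. In the remaining boxes the number of auxiliary primes of each type tends to infinity with $L$. We compute in such a box using Lemma~\ref{lem:bits}.

(T2). Fix $B$ and the values of $\psi$ on the generators. Let $U$ be the span of $\psi_{q_1},\dots,\psi_{q_t}$, and recall that $\psi_{q_t}=0$. Let $I$ consist of $t$ and of at most three indices whose colours span $U$. By \eqref{eq:zq},
\[
\psi(z_{q_j})=\sum_{i\ne j}\lleg{q_i}{q_j}(\psi_{q_i}+\psi_{q_j})+(\text{terms involving only the type of }q_j\text{ and the }\lleg p{q_j},\ p\mid d_0).
\]
For $j\notin I$, the vectors $\psi_{q_i}+\psi_{q_j}$ with $i\in I$ span $U$, and the corresponding bits occur in no other equation with index outside $I$. So \eqref{eq:redei} holds with probability at most $|U|^{4-t}$. There are $2^{O(\sqrt T)}$ choices for $B$, $U$ and the values of $\psi$ on the generators other than the $x_{q_i}$. By Hoeffding's inequality, only a proportion $O(e^{-c'T^{2/3}})$ of the sequences in $U^t$ violate the bounds of (T2) for some $u\in U$, where $c'>0$ is a constant. Thus with probability $1-o(1)$ these bounds hold for all $\psi$ and all $u\in U$.

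It remains to see that $U=\im\psi$. There are $2^{O(\sqrt T)}$ quadratic characters unramified outside $S$ and $d_0$. So with probability $1-o(1)$, each of them which does not factor through $\Gal(E_S/\Q)$ is nonzero at $z_q$ for some large $q$ of trivial type. The character $\psi\bmod U$ is unramified outside $S$ and $d_0$. By \eqref{eq:redei} it vanishes at $z_q$ when $q$ has trivial type, so it factors through $\Gal(E_S/\Q)$. It also vanishes at $z_q$ when $\psi_q=0$, and such $q$ occur in every type. Hence it is zero.

(T3) and (T4). Condition on all bits except the $\lleg\ell{q_i}$ with $\ell$ auxiliary and $q_i$ large. This determines the R\'edei characters, and we may assume (T1) and (T2). There are then $O(b^3)$ of them, and each $d_u$ with $u\in\im\psi$ has a large prime factor. So for each $\psi$ the bits $\lleg{d_u}\ell$ are uniform and independent as $u$ and $\ell$ vary. The probability that (T3) fails therefore tends to $0$ as $L\to\infty$. The probability that (T4) fails is $O(b^3\,2^{L+O(T^{3/4})}\,2^{-cT/16})=o(1)$.
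\end{proof}

\section{Oscillation of a Milnor invariant}\label{sec:milnor}

For $k\ge2$, let $\cM$ be the quotient of the non-commutative polynomial ring $\F_2\langle t_1,\dots,t_k\rangle$ by the monomials with a repeated variable. Let $\kappa:\cM\to\F_2$ be the sum of the coefficients of the monomials of degree $k$ which begin with $t_1$. For distinct odd primes $\mathbf p=(p_1,\dots,p_k)$, let $M_{\mathbf p}:\cF\to\cM^\times$ send $x_{p_i}$ to $1+t_i$ and the other generators to $1$. For a further odd prime $p_0$ put
\[
\mu(\mathbf p;p_0)=\kappa\bigl(M_{\mathbf p}(Y_{p_0})\bigr).
\]
This is a sum of arithmetic Milnor numbers in the sense of Morishita \cite{Mor04}. It depends on the choice of the generators and of the words.

\begin{prop}\label{prop:milnor}
Fix $k_0$. For large $X$ and every good box, the pairs $(x_p,y_p)$ at the large primes can be replaced by conjugates so that the following holds for $2\le k\le k_0$. Let $p_1,\dots,p_k$ run over distinct medium sets $X_i$ of the box, and let $p_0$ run over a large one. Let $f_0,\dots,f_k$ be functions of $(p_0,\dots,p_k)$ with values in $[0,1]$, such that $f_j$ does not depend on $p_j$. Then the mean value of
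\[
f_0f_1\cdots f_k\,(-1)^{\mu(\mathbf p;p_0)}
\]
is $O_{k_0}(P^{-1/2^{k+1}})$.
\end{prop}

\begin{proof}
Given $2k$ distinct medium primes $p_i,p_i'$, let $\phi:\cF\to\cM^\times$ send both $x_{p_i}$ and $x_{p_i'}$ to $1+t_i$, and the other generators to $1$. Call $\phi$ \emph{governing} if it factors through $\cG$. The resulting set of homomorphisms of $\cG$ does not change if generators at large primes are conjugated.

(1) We first choose the generators so that
\begin{equation}\label{eq:gov}
\Bigl|\frac1{|X_i|}\sum_{p\in X_i}(-1)^{\kappa(\phi(y_p))}\Bigr|\le\frac1P
\end{equation}
for all governing $\phi$ with $k\le k_0$ and all large $X_i$. The $2$-group $G=\im\phi$ contains the central element $1+[\cdots[[t_1,t_2],t_3],\dots,t_k]$. This element is a commutator, and multiplication by it changes the sign of $(-1)^\kappa$. Hence the average of $(-1)^\kappa$ under conjugation is a linear combination, with bounded coefficients, of irreducible characters of $G$ of degree at least $2$.

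Let $\chi$ be such a character, twisted by a character of $\Gal(E_S/\Q)$. Let $E$ be the compositum of $E_S$ and the field cut out by $\phi$. It has bounded degree, and the logarithm of its discriminant is $O_{k_0}(\exp T^{2/3})$. As $2$-groups are monomial, all non-trivial irreducible Artin $L$-functions of $E/\Q$ are entire Hecke $L$-functions. A zero of $L(s,\chi)$ is thus a multiple zero of $\zeta_E$, so it is not the exceptional zero. The prime number theorem \cite[Theorems 5.13 and 5.35]{IK04} now gives $\sum_{p\le w}\chi(y_p)\ll_{k_0}w\exp(-c_1\sqrt{\log w})$ for $w\ge\exp\exp(T^{3/4})$, with $c_1=c_1(k_0)>0$.

Conjugate the pairs $(x_p,y_p)$, for $p$ in the large $X_i$, by independent Haar-random elements of $\cG$. The average in \eqref{eq:gov} then has expectation $o(1/P)$ and variance at most $1/|X_i|$. There are $\exp(O_{k_0}(\exp T^{2/3}))$ pairs $(\phi,X_i)$, while $\log|X_i|\gg\exp T^{3/4}$. By Chebyshev's inequality some choice satisfies \eqref{eq:gov} for all pairs. We then choose the words $Y_p$ arbitrarily.

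(2) The tuple $(M_{\mathbf p}(Y_{p_1}),\dots,M_{\mathbf p}(Y_{p_k}))$ takes $O_{k_0}(1)$ values. So we may assume that it is constant on the support of $f_0$. Apply the Cauchy--Schwarz inequality once for each of $p_1,\dots,p_k$. The $2^k$-th power of the mean value is at most
\begin{equation}\label{eq:cs}
\mathop{\mathbb E}_{\mathbf p,\mathbf p'}\ \prod_{\mathbf v}f_0(\mathbf v)\ \mathop{\mathbb E}_{p_0}\,(-1)^{\sum_{\mathbf v}\mu(\mathbf v;p_0)},
\end{equation}
where $\mathbf v$ runs over the vertices of the cube $\prod_i\{p_i,p_i'\}$. Cubes with $p_i=p_i'$ for some $i$ contribute $O_{k_0}(P^{-1/2})$.

Take any other cube with all vertices in the support of $f_0$, and its homomorphism $\phi$. For $Y\in\cF$, the Magnus expansion shows that the coefficient of $t_{i_1}\cdots t_{i_n}$ in $\phi(Y)$ is the sum of its coefficients in the $M_{\mathbf v}(Y)$, as $\mathbf v$ runs over any one face in the directions $i_1,\dots,i_n$. In particular
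\[
\sum_{\mathbf v}\mu(\mathbf v;p_0)=\kappa(\phi(Y_{p_0})).
\]
Now let $Y=Y_{p_i}$ or $Y_{p_i'}$, and take a monomial of degree $n\ge1$ not containing $t_i$. Its coefficient is a sum of $2^n$ equal terms, so it vanishes. Thus $\phi(Y)-1$ lies in the ideal generated by $t_i$, and $\phi(Y)$ commutes with $1+t_i$. Since $(1+t_i)^2=1$, the relations \eqref{eq:koch} hold and $\phi$ is governing. By \eqref{eq:gov}, the expression \eqref{eq:cs} is $O_{k_0}(P^{-1/2})$.
\end{proof}

\section{Study of representations which are trivial modulo $2$}\label{sec:rep}

Let $K=\{g\in\GL_2(\Z_2):g\equiv1\bmod 2,\ g_{11}\equiv1\bmod4\}$. We may assume $\Omega_\ell=-\Omega_\ell$. Twisting by the quadratic character $\rho_{11}\bmod4$, we may also assume that the representation in Theorem~\ref{thm:rigid} is a homomorphism $\rho:\cH_d\to K$. We call such $\rho$ \emph{admissible}.

Fix $\eta>0$ and take $b$ from Proposition~\ref{prop:typical}. Choose $n$ with $2^n\ge(2^{|S|+1}b)^3$, put $m=2n+6|S|+13$, and take the corresponding $L$. Throughout this section $d$ is typical.

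\subsection{The lattice of a representation}
Let $\fg=\mathfrak{sl}_2(\Z_2)$, and put $A_g=(\Ad g-1)/2\in\End(\fg)$ for $g\in K$. For a Lie subalgebra $\Lambda\subset\fg$ and $k\ge2$ put
\[
W=\Lambda/2\Lambda,\qquad H_k=\exp(2^k\Lambda),\qquad K_\Lambda=\{g\in K:A_g\Lambda\subset\Lambda\}.
\]
We use the following consequences of the Campbell--Hausdorff formula; see \cite[Chapter 9]{DDMS}. The $H_k$ are normal subgroups of $K_\Lambda$, the Frattini subgroup of $H_k$ is $H_{k+1}$, and $H_k/H_{k+2}$ is abelian. The map $h\mapsto\langle h\rangle_k=2^{-k}\log h\bmod2\Lambda$ identifies $H_k/H_{k+1}$ with $W$. For $h\in H_k$ and $g\in K_\Lambda$,
\begin{equation}\label{eq:bch}
\langle h^2\rangle_{k+1}=\langle h\rangle_k,\qquad\langle ghg^{-1}h^{-1}\rangle_{k+1}=A_g\langle h\rangle_k .
\end{equation}
Finally, $g\mapsto A_g$ induces a homomorphism from $K_\Lambda/H_2$ to the additive group $\End(W)$.

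Let $\rho$ be admissible, and let $\cA\subset\End(\fg)$ be the $\Z_2$-algebra generated by the $A_{\rho(\gamma)}$. On $\fg/2\fg$, the operator $A_{\rho(\gamma)}$ kills the line spanned by $\mathrm{diag}(1,-1)$ and acts on the quotient as the scalar $\epsilon(\gamma)$. Let $\cJ$ be the kernel of the resulting map $\cA\to\F_2\times\F_2$. It is topologically nilpotent. Hence, for any $\cA$-stable $\Lambda\subset\fg$, the composition factors of $\Lambda/2\Lambda$ are lines on which $\cJ$ acts as zero and $A_{\rho(\gamma)}$ acts as $0$ or as $\epsilon(\gamma)$.

For $q\in Q$ and $\gamma\in\cH_d$ put
\[
c_q(\gamma)=\rho(x_q\gamma x_q\gamma^{-1}).
\]
By Lemma~\ref{lem:genus}(1), the element $x_q\gamma x_q\gamma^{-1}$ lies in the subgroup generated by the squares of $\cH_d$. So $c_q(\gamma)\equiv1\pmod4$, and its determinant is $1$. Let $\Lambda_\rho\subset\fg$ be the $\cA$-module generated by all $\frac14\log c_q(\gamma)$.

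Since $\Ad g^2=1+4(A_g+A_g^2)$ lies in $1+4\cJ$ for $g\in\im\rho$, each generator $\lambda$ of $\Lambda_\rho$ has $\ad\lambda\in\cJ$. The identity $\ad(A_g\lambda)=[A_g,\ad\lambda]\Ad g^{-1}$ then gives $\ad\Lambda_\rho\subset\cJ$. So $\Lambda_\rho$ is a Lie algebra, and $W_\rho=\Lambda_\rho/2\Lambda_\rho$ is nilpotent of dimension at most $3$. In particular
\begin{equation}\label{eq:class2}
[W_\rho,[W_\rho,W_\rho]]=0 .
\end{equation}
Until \S\ref{ss:shallow} we take $\Lambda=\Lambda_\rho$. The maps
\[
\psi(\gamma)=\langle c_{q_0}(\gamma)\rangle_2\in W_\rho,\qquad A(\gamma)=A_{\rho(\gamma)}\in\End(W_\rho)
\]
are homomorphisms on $\cH_d$. We extend them to $\cG_d$ by Lemma~\ref{lem:genus}(1), and put $U=\im\psi$.

\begin{prop}\label{prop:structure}
\begin{enumerate}
\item $\psi$ is a R\'edei character, with $B=A+\ad\circ\,\psi$.
\item $\langle\rho(x_qx_{q'})^2\rangle_2=\psi_q+\psi_{q'}+[\psi_q,\psi_{q'}]$ for $q,q'\in Q$.
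\item $W_\rho=U+[U,U]$, and $H_2$ is generated by the elements $\rho(x_qx_{q'})^2$.
\item If $q$ and $q'$ have the same colour, then $\rho(x_qx_{q'})\in H_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g=\rho(x_q\sigma)$. Then $c_{q_0}(x_q\sigma)=g^{-2}$, so $\psi_q=\langle g^2\rangle_2$ and $\ad\psi_q=A(x_q)+A(x_q)^2$. As $\det g=1$, the operator $A(x_q)$ is nilpotent. By \eqref{eq:class2} we get $A(x_q)^2=0$ and $A(x_q)=\ad\psi_q$. So $B$ kills every $x_q$ and factors through $\Gal(E_S/\Q)$. It is triangular because $\ad\Lambda_\rho\subset\cJ$.

Let $h=\rho(\gamma)$ and $w=g^{-1}hgh^{-1}$. Then $c_q(\gamma)=g\,c_{q_0}(\gamma)w^{-1}g^{-1}$, so $w\in H_2$. Squaring $hgh^{-1}=gw$ gives $hg^2h^{-1}=g^2(g^{-1}wg)w$. By \eqref{eq:bch} this implies $A(\gamma)\psi_q=(1+A(x_q))\langle w\rangle_2$. Therefore
\begin{equation}\label{eq:cq}
\langle c_q(\gamma)\rangle_2=(1+\ad\psi_q)\bigl(\psi(\gamma)+B(\gamma)\psi_q\bigr).
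\end{equation}
Taking $\gamma=z_q$ gives (1), and taking $\gamma=x_{q'}x_q$ gives (2).

By (T2), every pair of a type and an element of $U$ is the type and colour of some $q$. So \eqref{eq:redei} shows that $B(\gamma)U\subset U$ for all $\gamma$. Each $A(\gamma)$ is a derivation of $W_\rho$, so $U+[U,U]$ is an $\cA$-submodule. By \eqref{eq:cq} it contains the generators of $W_\rho$, hence equals $W_\rho$. By (2) and (T2), the elements $\rho(x_qx_{q'})^2$ span $H_2/H_3$. This proves (3).

If $\psi_q=\psi_{q'}$, then $\rho(x_qx_{q'})^2=\exp(8\lambda)$ with $\lambda\in\Lambda_\rho$, by (2). The element $\rho(x_qx_{q'})\exp(-4\lambda)$ of $K$ has determinant $1$ and square $1$, so it is trivial. This proves (4).
\end{proof}

The next lemma is a variant of Livn\'e's argument \cite{Liv87}. Let $N$ be the group of elements of $\ker\rho$ which fix $E_\psi$ and are trivial in $\cG_S$.

\begin{lem}\label{lem:livne}
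Let $\theta:\cH_d/N\to2^a\Z_2$ be a continuous function such that
\[
\theta(\gamma\delta)+\cyc(\delta)\theta(\gamma\delta^{-1})\equiv0\pmod{2^{a+1}}\qquad\text{for all }\gamma,\delta .
\]
Then $\theta\bmod2^{a+1}$ factors through $\Gal(E_\psi/F)$.
\end{lem}

\begin{proof}
We have $\theta(\gamma\delta^2)\equiv\theta(\gamma)$, so $\theta\bmod2^{a+1}$ factors through the Frattini quotient of $\cH_d$. By Lemma~\ref{lem:genus}(1), the kernel of the map from this quotient to $\Gal(E_\psi/F)$ is generated by the $x_qx_{q'}$ with $\psi_q=\psi_{q'}$. By Proposition~\ref{prop:structure}(3) and (4), each such element lies in the group generated by $N$ and the squares $(x_px_{p'})^2$ with $p,p'\in Q$.
\end{proof}

Define the \emph{depth} $a(\rho)\le\infty$ as the least $2$-adic valuation of $\tr(\lambda\rho(\gamma))$, for $\lambda\in\Lambda_\rho$ and $\gamma\in\cH_d$. Theorem~\ref{thm:rigid} will follow from two propositions.

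\begin{prop}\label{prop:deep}
There is an integer $J\ge2$, independent of $d$ and $X$, such that every admissible $\rho$ of depth at least $J$ has a quadratic twist whose trace factors through $\cG_S$.
\end{prop}

\begin{prop}\label{prop:shallow}
Fix $k_0>J$ and a good box, and choose generators as in Proposition~\ref{prop:milnor}. The proportion of $d$ in the box which are typical and have an admissible $\rho$ of depth less than $J$ is at most $C\,2^{-k_0}+o(1)$ as $X\to\infty$. This is uniform in the box, and $C$ does not depend on $k_0$.
\end{prop}

\subsection{The case of large depth}

\begin{proof}[Proof of Proposition~\ref{prop:deep}]
Let $\mathcal P_j$ be the set of continuous functions $f:\cG_S\to2\Z/2^j\Z$ satisfying
\begin{equation}\label{eq:pseudo}
f(\gamma\delta)+\cyc(\delta)f(\gamma\delta^{-1})=f(\gamma)f(\delta).
\end{equation}
As in Lemma~\ref{lem:livne}, the leading digit of the difference of two such functions factors through the Frattini quotient of $\cG_S$, which is finite. Hence $\mathcal P_j$ is finite. There are finitely many ways to assign values $a_\ell\in\Omega_\ell$ to a set of primes $\ell\le L$ outside $S$. By compactness we can choose $J\ge2$ as follows: if such an assignment satisfies $f(y_\ell)\equiv a_\ell$ for some $f\in\mathcal P_J$, then it satisfies $f_0(y_\ell)=a_\ell$ for some $f_0\in\varprojlim\mathcal P_j$.

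Suppose $a(\rho)\ge J$. Let $g\in\im\rho$ have $\det g=1$ and $g^2=\exp(4\lambda)$ with $\lambda\in\Lambda_\rho$. Then $\tr g\equiv2\pmod4$, and $g-g^{-1}=(g^2-g^{-2})/\tr g$ lies in $4\Z_2\lambda$. Let $g_1=\pm g$, with the sign chosen so that $\tr g_1\equiv2\pmod8$. This sign depends only on $g\bmod4$. From
\[
g_1-1=(g_1-g_1^{-1})(g_1+1)/(\tr g_1+2)
\]
we get $\tr(g_1\rho(\gamma))\equiv\tr\rho(\gamma)\pmod{2^J}$ for all $\gamma$.

Let $\nu:\cG_d\to\{\pm1\}$ send $x_q$ to the sign attached to $\rho(x_q\sigma)$ for $q\in Q$, and the other generators to $1$. By Proposition~\ref{prop:structure}(4), $\nu$ factors through $\Gal(E_\psi/\Q)$. Put $f=\tr(\rho\otimes\nu)$. The kernel of $\cH_d\to\cG_S$ is generated, as a normal subgroup, by the elements $x_q\sigma$ and $\sigma\gamma\sigma\gamma^{-1}$ with $\gamma\in\cH_d$. The previous paragraph applies to their images, and the sign is the value of $\nu$ in both cases. So $f\bmod2^J$ belongs to $\mathcal P_J$.

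By the choice of $J$, some $f_0\in\varprojlim\mathcal P_j$ agrees with $f$ at $y_\ell$ for all split auxiliary $\ell$. Suppose that $\theta=f-f_0$ is nonzero on $\cH_d$, and let $a$ be its least valuation. Both $f$ and $f_0$ take even values and satisfy \eqref{eq:pseudo}, so Lemma~\ref{lem:livne} applies. By (T3) we get $\theta\equiv0\pmod{2^{a+1}}$, a contradiction. Hence $f=f_0$.
\end{proof}

\subsection{The case of bounded depth}\label{ss:shallow}
Suppose $a=a(\rho)<J$. From now on $W$ and $H_k$ refer to the Lie algebra $\Lambda=\Lambda_\rho+2^J\fg$. It is $\cA$-stable, and we use the same letter for an element of $W_\rho$ and its image in $W$.

By the Cayley--Hamilton theorem, Lemma~\ref{lem:livne} applies to $\gamma\mapsto\tr(\lambda\rho(\gamma))$ for each $\lambda\in\Lambda$. So by (T3) there are a set $\cL$ of $m$ split auxiliary primes and a linear form $\tau$ on $W$, nonzero on the image of $W_\rho$, such that $h=\rho(y_\ell)$ satisfies
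\begin{equation}\label{eq:tau}
\tr(\lambda h)\equiv2^a\tau(\lambda)\pmod{2^{a+1}}\qquad(\lambda\in\Lambda)
\end{equation}
for all $\ell\in\cL$. Put $a_\ell=\tr\rho(y_\ell)\in\Omega_\ell$. We call $(\Lambda,a,\tau,\cL,(a_\ell))$ a \emph{frame} of $\rho$. The number of possible frames is bounded independently of $X$ and $k_0$, so we fix one. If $h$ satisfies \eqref{eq:tau} and $k>J$, then
\begin{equation}\label{eq:trace}
\tr(wh)\equiv\tr h+2^{a+k}\tau(\langle w\rangle_k)\pmod{2^{a+k+1}}\qquad(w\in H_k).
\end{equation}

Let $\iota$ be the involution which exchanges the factors of $K\times K$. Define
\begin{align*}
\Pi&=\{(g,g')\in K_\Lambda\times K_\Lambda: g'g^{-1}\in H_2\}\rtimes\langle\iota\rangle,\\
\Pi_k&=\{(h,h')\in H_k\times H_k:h'h^{-1}\in H_{k+1}\}\qquad(k\ge2).
\end{align*}
The \emph{class} of $(h,h')\in\Pi_k$ is $(\langle h\rangle_k,\langle h'h^{-1}\rangle_{k+1})$. This identifies $\Pi_k/\Pi_{k+1}$ with $W\oplus W$. Let $A:\Pi\to\End(W)$ be the homomorphism sending $(g,g')$ to $A_g$ and $\iota$ to $0$. A \emph{reflection} is an element $x=(g,g^{-1})\iota$ of $\Pi$. Its \emph{defect} with $z=(h,h')\in\Pi$ is $h'g^{-1}h^{-1}g$, which is trivial if $x$ and $z$ commute.

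\begin{lem}\label{lem:calc}
Let $k\ge2$ and let $x$ be a reflection.
\begin{enumerate}
\item $\Pi_k/\Pi_{k+1}$ is central in $\Pi/\Pi_{k+1}$.
\item If $w=(w_1,w_2)$ has $w_1\in H_k$ and $wx$ is a reflection, then $w\in\Pi_k$, and its class has the form $(\alpha,(1+A(x))\alpha)$.
\item If $w\in\Pi_k$ has class $(\alpha,\alpha')$, then $xwxw^{-1}\in\Pi_{k+1}$ has class $(\alpha'',(1+A(x))\alpha'')$, where $\alpha''=\alpha'+A(x)\alpha$.
\item Suppose that the defect of $x$ and $z$ lies in $H_{k+1}$. Multiply $x$ and $z$ on the left by elements of $\Pi_k$ of classes $(\alpha_x,\alpha_x')$ and $(\alpha_z,\alpha_z')$, so that $x$ remains a reflection. Then the defect remains in $H_{k+1}$, and its image in $H_{k+1}/H_{k+2}$ changes by $\alpha_z'+A(x)\alpha_z+A(z)\alpha_x$.
\end{enumerate}
\end{lem}

\begin{proof}
All four statements are computations with \eqref{eq:bch} in the abelian group $H_k/H_{k+2}$. For (1), note that $A_g=A_{g'}$ on $W$ if $(g,g')\in\Pi$. Write $x=(g,g^{-1})\iota$. In (2) we have $w_2=g^{-1}w_1^{-1}g$. In (3) the first component is $gw_2g^{-1}w_1^{-1}$, and (2) applies. In (4), let $g,h,h'$ become $vg,w_1h,w_2h'$. The defect is then multiplied by $w_2$ on the left, and by the inverse of $g^{-1}(v^{-1}w_1\,hvh^{-1})g$ on the right.
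\end{proof}

Let $\cF_d$ be the free pro-$2$ group on the $x_v$ with $v\in S\cup\{\infty\}\cup Q$. It is the same group for all $d$ in the box. We view the words $Y_p$ and $Z_q$ in $\cF_d$ by deleting the other generators. An admissible $\rho$ with our frame gives a homomorphism
\[
r_\rho:\cF_d\to\cG_d\to\Pi,\qquad \gamma\mapsto(\rho(\gamma),\rho(\sigma\gamma\sigma))\ \ (\gamma\in\cH_d),\qquad\sigma\mapsto\iota .
\]
A \emph{seed} of a typical pattern is a homomorphism $\cF_d\to\Pi/\Pi_2$ which is the reduction of some $r_\rho$, for some element of the box with that pattern.

By Lemma~\ref{lem:calc}(2) and the definition of $\Lambda_\rho$, a seed sends each $x_q$, $q\in Q$, into the centre of its image. By Proposition~\ref{prop:structure}(4), the image of $x_q$ depends only on the colour of $q$. In particular $A(x_q)=0$ on $W$ if $q$ has colour $0$. Since determinants are prescribed, each generator has boundedly many possible images. There are $O(b^3)$ colourings, so the number of seeds of a pattern is bounded independently of $X$ and $k_0$.

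\begin{defn}
A \emph{solution of level $k\ge2$} for $d$ is a homomorphism $r:\cF_d\to\Pi/\Pi_k$ such that
\begin{enumerate}
\item $r$ reduces to a seed of the pattern of $d$;
\item for $q\in Q$, $r(x_q)$ is represented by a reflection, whose defect with $r(Z_q)$ lies in $H_{k+1}$;
\item if $k>J$, then for $\ell\in\cL$ the first component $h$ of $r(Y_\ell)$ satisfies \eqref{eq:tau} and $\tr h\equiv a_\ell\pmod{2^{a+k}}$.
\end{enumerate}
\end{defn}

By Lemma~\ref{lem:calc}(4) and \eqref{eq:trace}, these conditions do not depend on representatives. Let $N_k(d)$ be the number of solutions of level $k$, and put $N_k(d)=0$ if $d$ is not typical. If $d$ has an admissible $\rho$ with our frame, then $N_k(d)\ge1$ for all $k$.

Given a seed, we regard $A$ as a homomorphism on $\cF_d$. Let $\mathcal E$ be the space of pairs $\alpha,\alpha'\in\Hom(\cF_d,W)$ with $\alpha'(x_q)=(1+A(x_q))\alpha(x_q)$ for $q\in Q$. Define $D=(D_Q,D_\cL):\mathcal E\to W^Q\oplus\F_2^{\cL}$ by
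\[
D_q=\alpha'(Z_q)+A(x_q)\alpha(Z_q)+A(Z_q)\alpha(x_q),\qquad D_\ell=\tau(\alpha(Y_\ell)).
\]
This linear map depends only on the seed and the pattern.

Let $r$ be a solution of level $k>J$. Fix a lift $\tilde r:\cF_d\to\Pi$, depending only on $r$, such that the $\tilde r(x_q)$ are reflections. Let $o(r,d)\in W^Q\oplus\F_2^\cL$ consist of the images in $H_{k+1}/H_{k+2}$ of the defects of $\tilde r$, and of the bits $2^{-a-k}(\tr h-a_\ell)$. By Lemma~\ref{lem:calc} and \eqref{eq:trace}, the solutions of level $k+1$ above $r$ inject into the set of solutions of
\begin{equation}\label{eq:lift}
D(\alpha,\alpha')=o(r,d).
\end{equation}
For $k\le J$ the same holds with $D_Q$ in place of $D$.

\begin{lem}\label{lem:dual}
For each seed we have $|\ker D_Q|\le2^n$. Moreover, if $X$ is large, there are an element $u\in U$, distinct medium primes $p_1,\dots,p_{k_0}\in Q$, and a space $\Xi$ of dimension $n+1$ of linear forms $\xi=((\xi_q),(\xi_\ell))$ vanishing on $\im D$, such that
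\begin{enumerate}
\item $p_1$ has colour $u$, and $p_2,\dots,p_{k_0}$ have colour $0$;
\item $\xi_{p_i}=0$ for all $\xi\in\Xi$ and $1\le i\le k_0$;
\item for each nonzero $\xi\in\Xi$ there is a large $p_0\in Q$ with $\xi_{p_0}\bigl((1+A(x_{p_0}))u\bigr)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a representation $\rho$ giving the seed, and a composition series of the $\cA$-module $W$. On each factor, the equations $D_q=0$ become one of the two systems defining $\beta(d)$, in the unknown $\alpha'$. There are then $2^{|S|+1}$ choices for $\alpha$. So $|\ker D_Q|\le(2^{|S|+1}b)^3\le2^n$.

We have $\dim\mathcal E=3|Q|+6|S|+6$. Hence the cokernel of $D_Q$ has dimension at most $n$, and there is a space $\Xi_0$ of dimension $m-6|S|-6=2n+7$ of forms vanishing on $\im D$. By Proposition~\ref{prop:structure}(3) we can choose $u,u'\in U$ with $\tau(u+[u',u])=1$. By (T2) there is a medium $p_1$ of colour $u$. By (T2) and the pigeonhole principle, there are medium $p_2,\dots,p_{k_0}$ of colour $0$ for which the maps $\xi\mapsto\xi_{p_i}$ on $\Xi_0$ coincide. So (2) imposes at most $6$ conditions on $\Xi_0$. The forms with all $\xi_\ell=0$ make up a space of dimension at most $n$. We can therefore choose $\Xi$ of dimension $n+1$ satisfying (2), such that each nonzero $\xi\in\Xi$ has some $\xi_\ell\ne0$.

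Suppose that (3) fails for $\xi$. Put $e_q=\xi_q((1+A(x_q))u)$, so that $e_q=0$ for large $q$. Let $p\in Q$ be any large prime of trivial type and colour $u'$. By Proposition~\ref{prop:structure}(1), $A(Z_p)$ vanishes on $W_\rho$. Take
\[
\alpha=\chi_p\cdot(u+[u',u]),\qquad\alpha'=\chi_p\cdot u .
\]
By \eqref{eq:class2}, this pair lies in $\mathcal E$ and has $D_q=\chi_p(Z_q)(1+A(x_q))u$ and $D_\ell=\lleg p\ell$. Applying $\xi$, and using $p\equiv1\pmod4$, we get
\[
\sum_{\ell\in\cL}\xi_\ell\lleg\ell p+\sum_{q\text{ not large}}e_q\lleg qp=0 .
\]
This holds for every such $p$, contradicting (T4).
\end{proof}

We need one standard fact about free groups.\begin{lem}\label{lem:brunn}
Let $\cN_1\subset\cF_d$ be the normal subgroup generated by the $x_q$ with $q\in Q$, and put $\cN_{j+1}=[\cN_j,\cF_d]$. Let $v_1,\dots,v_s\in Q$ be distinct, and let $e_i$ be the endomorphism of $\cF_d$ which deletes $x_{v_i}$. Every $Y\in\cF_d$ can be written as $Y=Y^*Y'$, where
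\begin{enumerate}
\item $Y'$ is a fixed word in the elements $(\prod_{i\in I}e_i)(Y)$ with $I\neq\emptyset$;
\item $Y^*\in\cN_s$, and modulo $\cN_{s+1}$ it is a product of powers of the left-normed commutators $[x_{v_1},x_{v_{i_2}},\dots,x_{v_{i_s}}]$, where $(i_2,\dots,i_s)$ is a permutation of $(2,\dots,s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\partial_iY=Ye_i(Y)^{-1}$ and $Y^*=\partial_s\cdots\partial_1Y$. Then (1) holds, $Y^*\in\cN_1$, and $e_i(Y^*)=1$ for all $i$. The abelian group $\cN_j/\cN_{j+1}$ is generated by left-normed commutators of $j$ generators. On it, the operator $\prod_i(1-e_i)$ kills each such commutator which omits some $x_{v_i}$, and fixes the others. It also fixes $Y^*$ if $Y^*\in\cN_j$. So $Y^*\in\cN_s$ by induction, and (2) follows from the Jacobi identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shallow}]
By the bounds for the seeds and for $\ker D_Q$, the number $N_{J+1}(d)$ is bounded independently of $X$ and $k_0$. Let $J<k\le k_0$. By \eqref{eq:lift} and Lemma~\ref{lem:dual},
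\begin{equation}\label{eq:rec}
N_{k+1}(d)\le\frac12N_k(d)+\frac12\sum_r\ \sum_{0\ne\xi\in\Xi}(-1)^{\xi(o(r,d))}.
\end{equation}
Here $r$ runs over the solutions of level $k$, and $\Xi$ is chosen once for each seed and pattern. We claim that the double sum has mean $o(1)$ over the box. Granting this, $N_{k_0}$ has mean $O(2^{-k_0})+o(1)$, and summing over the frames proves the proposition.

There are $2^{O(T^2)}$ choices for the pattern, the homomorphism $r$ and the form $\xi$. Fix one. Lemma~\ref{lem:dual} singles out $k+1$ indices of the box. Let the primes $p_0,p_1,\dots,p_k$ with these indices vary, and fix the other primes.

For $v\in Q\cup\cL$, apply Lemma~\ref{lem:brunn} to $Y_v$ and to those $p_i$ which differ from $v$. For $v=p_0$ we list $p_1$ first. We have $\tilde r(\cN_2)\subset\Pi_2$, because a seed sends each $x_q$ to a central element. So $\tilde r(\cN_j)\subset\Pi_j$ for all $j\ge2$. Thus $\tilde r(Y_v^*)\in\Pi_k$ for all $v$, and $\tilde r(Y_v^*)\in\Pi_{k+1}$ unless $v$ is one of the $p_i$.

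Choose a term $\cF'$ of the lower $2$-central series of $\cF_d$, at a position depending only on $J$ and $k_0$, on which $\tilde r\bmod2^{J+k+2}$ and $M_{\mathbf p}$ are trivial. Let $\mathbf D$ be the list of the words $Y_v$ with $x_{p_i}$ deleted, for $0\le i\le k$ and $v\ne p_i$, taken modulo $\cF'$. It has $2^{T^{O(1)}}$ possible values. A word with $x_{p_i}$ deleted does not depend on the prime $p_i$. Each bit of the pattern depends on at most two of the variable primes. So the condition that $\mathbf D$ and the pattern take given values is a product $f_0\cdots f_k$ as in Proposition~\ref{prop:milnor}.

Impose such a condition. It determines every $Y_v'$ modulo $\cF'$, and hence whether $r$ is a solution of level $k$. Suppose that it is one. The factors $Y_v^*$ affect only the components of $o(r,d)$ at $p_0,\dots,p_k$, and $\xi$ vanishes on those at $p_1,\dots,p_k$. It remains to find the effect of $Y_{p_0}^*$.

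By Proposition~\ref{prop:structure}(2) and Lemma~\ref{lem:calc}(2) and (3), each commutator $[x_{p_1},x_{p_{i_2}},\dots,x_{p_{i_k}}]$ is sent by $\tilde r$ to an element of $\Pi_k$ of class $(u,u)$. By Lemma~\ref{lem:calc}(4), multiplying $Z_{p_0}$ by it changes $\xi(o(r,d))$ by
\[
\xi_{p_0}\bigl((1+A(x_{p_0}))u\bigr)=1 .
\]
Its image under $M_{\mathbf p}$ is $1+[t_1,t_{i_2},\dots,t_{i_k}]$, which contains exactly one monomial beginning with $t_1$. So the same multiplication changes $\kappa\circ M_{\mathbf p}$ by $1$. Since $M_{\mathbf p}$ is trivial on $\cN_{k+1}$, we conclude that
\[
\xi(o(r,d))=\mu(\mathbf p;p_0)+\text{constant}
\]
under the imposed condition. By Proposition~\ref{prop:milnor}, the mean of the double sum in \eqref{eq:rec} is at most $2^{T^{O(1)}}P^{-1/2^{k+1}}$ in absolute value. As $\log P=\exp(T^{1/2})$, this is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
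If the trace of a semisimple representation of $\cH_d$ factors through the surjection $\cH_d\to\cG_S$, then so does the representation. By Propositions~\ref{prop:typical}, \ref{prop:deep} and \ref{prop:shallow}, the number of $|d|\le X$ for which the theorem fails is therefore at most $(\eta+2C\,2^{-k_0}+o(1))X$. Let $X\to\infty$, then $k_0\to\infty$, and then $\eta\to0$.
\end{proof}

\section{Newforms and the Fermat equation}\label{sec:app}

\subsection{Rational newforms}
A newform $\pi$ over $F$ has associated $\ell$-adic representations. They are absolutely irreducible and have cyclotomic determinant. At each $\fq\nmid\ell$ where $\pi$ is unramified, they are unramified with Frobenius trace $a_\fq(\pi)$. See \cite{Tay89} for $d>0$, and \cite{BH07,HLTT,Var24} for $d<0$.

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
Let $\Omega_\ell$ be the set of integers of absolute value at most $\ell+1$. We may assume that Theorem~\ref{thm:rigid} holds for $F$ and that every type occurs in $Q$. Let $\rho$ be the $2$-adic representation of $\pi$. Inertia outside $S$ acts through $\pm1$. By Chebotarev's theorem, $\tr\rho$ has values in $\Z_2$ and $\det(1-\rho)\equiv0\pmod4$. The $\Q_2$-span of $\im\rho$ is a quaternion algebra.

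Suppose that it is a division algebra. Its maximal order is $\mathcal O=\mathcal R\oplus\mathcal R\varpi$, with $\mathcal R=\Z_2[\zeta_3]$ and $\varpi^2=2$, and $\im\rho\subset1+2\mathcal O$. The map $x+y\varpi\mapsto x$ is a homomorphism from $1+2\mathcal O$ to the group $C=(1+2\mathcal R)/\{\pm1\}(1+8\mathcal R)$, which has exponent $4$. The norm modulo $4$ is trivial on $C[2]$, so it is the square of a character of $C$. Hence $\epsilon$ lifts to a homomorphism $\cH_d\to\Z/4\Z$, contrary to Lemma~\ref{lem:genus}(2).

We may thus take $\rho$ with values in $\GL_2(\Z_2)$. We make it trivial modulo $2$ as in \cite[Lemma 2.1]{FK26}. The reduction has no element of order $3$, so we can write
\[
\rho=\begin{pmatrix}1+2w&x\\2y&1+2z\end{pmatrix}.
\]
Modulo $2$, both $x$ and $y$ are homomorphisms and $xy=0$. So either $x\equiv0$, or $y\equiv0$ and we conjugate by $\mathrm{diag}(2,1)$.

After twisting $\rho$ and $\pi$ by the quadratic character $\rho_{11}\bmod4$, both are unramified outside $S$. The Frobenius traces at split primes lie in $\Omega_\ell$, by the trivial bound for Hecke eigenvalues. By Theorem~\ref{thm:rigid}, after one more quadratic twist, $\rho$ extends to a representation $\rho_0$ of $G_\Q$ which is unramified outside $S$ and trivial modulo $2$.

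By strong multiplicity one, $\pi$ is now invariant under $\Gal(F/\Q)$. By \cite{Lan80} it is the base change of a classical newform $f$, whose weight is $2$ by comparison at infinity. Replacing $f$ by its twist by the character of $F$ if necessary, its $2$-adic representation is $\rho_0$, and its level is supported on $S$. Any Galois conjugate of $f$ has the same level and the same base change. It is therefore $f$ or the twist of $f$ by the character of $F$, and this twist is ramified at the primes of $Q$. So $f$ is rational and corresponds to an isogeny class of elliptic curves over $\Q$ with good reduction outside $S$. The lattice of $\rho_0$ gives a curve in this class with full rational $2$-torsion. Undoing the twists proves the theorem.
\end{proof}

\subsection{The Fermat equation}

\begin{proof}[Proof of Theorem~\ref{thm:FLT}]
Let $F$ be an imaginary quadratic field of class number greater than one for which Theorem~\ref{thm:ES} holds with $S=\{2\}$. Almost all $F$ are of this kind. Assume Conjecture~\ref{conj:serre} for $F$, and suppose that there are non-trivial solutions $(a,b,c)$ for infinitely many primes $p$. We pass freely to infinite subsets of these primes.

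We may assume that the ideal $(a,b,c)$ lies in a fixed class. Choose distinct odd primes $\fm_1$ and $\fm_2=\xi\fm_1$ in this class, with $\xi\in F^\times$, and scale the solutions so that $(a,b,c)=\fm_1$. Let $E_1$ be the Frey curve $y^2=x(x-a^p)(x+b^p)$, and let $E_2$ be the Frey curve of $(\xi a,\xi b,\xi c)$. Then $E_2$ is the quadratic twist of $E_1$ by $\xi$. The invariants of $E_1$ are
\begin{equation}\label{eq:frey}
\Delta=2^4(abc)^{2p},\qquad j=2^8(b^{2p}-a^pc^p)^3/(abc)^{2p}.
\end{equation}
Outside $2\fm_i$, the curve $E_i$ is semistable and its discriminant has valuations divisible by $p$. So for large $p$ the representation $\bar\rho_i$ on $E_i[p]$ is finite flat above $p$, and its conductor divides a fixed power of $2\fm_i$.

(1) \emph{For large $p$, $\bar\rho_i$ is absolutely irreducible.} Otherwise let $\theta$ be a character occurring in it. By Larson and Vaintrob \cite[Theorem 1]{LV14}, for large $p$ either $F$ contains the CM field of an elliptic curve defined over $F$, or $\theta^{12}$ is the sixth power of the mod $p$ cyclotomic character. The first case forces $F$ to have class number one. In the second case, restrict to inertia above $p$. There $\theta$ is trivial, cyclotomic, or a fundamental character of level two. So $p-1$ or $p+1$ divides $6$.

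(2) \emph{The newform.} By Conjecture~\ref{conj:serre} and \cite[Proposition 2.1]{SS18}, we may assume that the traces of $\bar\rho_i$ are congruent, modulo a prime above $p$, to a fixed system of complex Hecke eigenvalues of level supported on $2\fm_i$. Non-cuspidal systems come from pairs of algebraic Hecke characters \cite{Har87}, so they are excluded by (1). We obtain cuspidal representations $\pi_1$ and $\pi_2$ of weight two. Their central characters are trivial modulo infinitely many primes, by comparison of determinants, and hence trivial.

Fix $\fq\nmid2\fm_1\fm_2$. The trace of $\bar\rho_1(\mathrm{Frob}_\fq)$ is $a_\fq(E_1)$ or $\pm(N\fq+1)$. These integers lie in a finite set, and they are congruent to $N\fq+1$ modulo $4$ because $E_1$ has full $2$-torsion. Since infinitely many $p$ occur, $a_\fq(\pi_1)$ is one of them. In the same way, $\pi_2$ is the twist of $\pi_1$ by the character of $F(\sqrt\xi)$. As $\pi_2$ is unramified at $\fm_1$, the newform $\pi_1$ satisfies the hypotheses of Theorem~\ref{thm:ES}.

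(3) \emph{The contradiction.} It follows that $\bar\rho_1$ is a quadratic twist of the representation of $G_F$ on $E_0[p]$, where $E_0/\Q$ has full $2$-torsion and good reduction outside $2$. If $\lambda$ is a Legendre parameter of $E_0$, then $\lambda$ and $1-\lambda$ lie in $\pm2^{\Z}$. So $\lambda\in\{-1,2,1/2\}$ and $j(E_0)=1728$. The Galois image on $E_0[3]$ is then a $2$-group. Since $E_0$ has potentially good reduction, $\bar\rho_1(I_\fP)$ is a $2$-group for the inertia group $I_\fP$ at any prime $\fP\mid2$.

Suppose first that $\fP\mid abc$. Then $\fP$ divides exactly one of $a,b,c$. By \eqref{eq:frey}, $v_\fP(j)$ is negative and prime to $p$ for large $p$, so $\bar\rho_1(I_\fP)$ has order divisible by $p$.

Suppose next that $\fP\nmid abc$. Then the residue field is not $\F_2$, so $2$ is inert. By \eqref{eq:frey}, $v_\fP(j)\ge0$ and $v_\fP(\Delta)=4$. Hence $E_1$ acquires good reduction only over extensions whose ramification index is divisible by $3$, and $\bar\rho_1(I_\fP)$ has order divisible by $3$.

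Both cases are impossible, and the theorem follows.
\end{proof}

\end{document}
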